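\documentclass[pra,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Exact finite-size correction to the collapse border of trapped
boson-fermion mixed condensates with attractive boson-fermion interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The collapse of a spherically trapped boson-fermion mixed condensate is
studied in the Gross-Pitaevskii plus Thomas-Fermi energy functional, with no
ansatz for the densities. The border between the meta-stable and unstable
regions is determined rigorously through its first finite-size correction.
The critical fermion number exceeds its Thomas-Fermi value by a relative
amount of order $N^{-4/9}$. The coefficient is explicit up to one universal
constant $t_*$, which is given by a convex variational problem and satisfies
$4.1\le t_*<4.36$. Below the border a local minimum of the energy is
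constructed. Above it no nodeless equilibrium state exists at all, not even
an unstable one. The absolutely stable region found with Gaussian trial
functions is absent, and the coefficient of the M{\o}lmer scaling law is
obtained analytically.
\end{abstract}

\maketitle

A degenerate Fermi gas attracted to a Bose-Einstein condensate collapses when
the particle numbers become large, as observed in ${}^{40}$K-${}^{87}$Rb
mixtures \cite{Exp}. M{\o}lmer obtained a scaling law for this instability in
the Thomas-Fermi (TF) approximation \cite{Molmer}, and the stability condition
of the uniform mixture was given in \cite{Viverit}. Miyakawa, Suzuki and Yabu
retained the boson kinetic energy and found stable, meta-stable and unstable
regions with a Gaussian order-parameter \cite{MSY}. The border of the unstable
region has since been studied by numerical solution of the coupled equations
\cite{Roth,Capuzzi}, by Gaussian estimates \cite{Karpiuk,Rothel}, and by
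numerical integration of the critical TF profiles \cite{Rothel}. These works
support a local criterion: collapse sets in when the central fermion density
reaches the instability density of the uniform mixture. A
stability-instability transition has also been proved for a many-body model
with regular interactions in a different scaling \cite{Cardenas}. To our
knowledge, the local criterion has not been proved for the trapped mixture,
and the law governing its error has not been found.

In this paper, we settle both questions for the functional of \cite{MSY},
with arbitrary masses and trap frequencies. The leading error originates at
the trap center, where the boson kinetic energy supports a small core beyond
the local instability. We determine the resulting shift of the border with its
exact coefficient. The results are stated first, and their proofs are given
in the appendices.

Let us consider a polarized mixture at $T=0$ in spherical harmonic traps. Its
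energy is
\begin{align}
 E=\int d^3r\Big[&\frac{\hbar^2}{2m_b}|\nabla\Phi|^2
   +\frac12m_b\omega_b^2r^2|\Phi|^2+\frac g2|\Phi|^4\nonumber\\
  &+\frac35\frac{\hbar^2}{2m_f}(6\pi^2)^{2/3}n_f^{5/3}
   +\frac12m_f\omega_f^2r^2n_f+h|\Phi|^2n_f\Big],
 \label{Ephys}
\end{align}
where $g>0$ and $h<0$. We put $\alpha=|h|/g$. The uniform mixture becomes
unstable at the Fermi wave number $k_c=2\pi^2\hbar^2g/(m_fh^2)$
\cite{Viverit}, which defines
\[
 n_c=\frac{k_c^3}{6\pi^2},\qquad E_c=\frac{\hbar^2k_c^2}{2m_f},\qquad
 N_0=\frac16\Big(\frac{E_c}{\hbar\omega_f}\Big)^3 .
\]
We measure lengths in units of $L_c=(4E_c/3m_f\omega_f^2)^{1/2}$ and energy in
units of $\frac23E_cn_cL_c^3$. With $\Phi=\sqrt{\alpha n_c}\,\phi$ and
$n_f=n_cn$, eq.~(\ref{Ephys}) becomes
\begin{equation}
 {\cal E}=\int d^3x\Big[\eps^2|\nabla\phi|^2+\beta r^2|\phi|^2+r^2n
   +\frac12|\phi|^4-|\phi|^2n+\frac9{10}n^{5/3}\Big],
 \label{E}
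\end{equation}
where now $r=|x|$, and
\begin{equation}
 \beta=\alpha\frac{m_b\omega_b^2}{m_f\omega_f^2},\qquad
 \eps^2=\frac{9\alpha m_f}{16m_b}(6N_0)^{-2/3}.
 \label{eps}
\end{equation}
We also write $w=1+\beta$ and $b=|\phi|^2$. The scaled numbers $M_b=\int b$
and $M_f=\int n$ are related to the physical ones by
\[
 (N_b,N_f)=\pi^{-2}(8/3)^{3/2}N_0\,(\alpha M_b,M_f).
\]
Thus $\eps\to0$ at fixed $\beta$, $M_b$, $M_f$ is the limit of large particle
numbers. The functional is defined for $\phi\in H^1$, $r\phi\in L^2$ and
$0\le n\in L^{5/3}$, $(1+r^2)n\in L^1$. Local minima refer to these norms.

We first note that there is no absolutely stable region. Take a smooth
$\varphi\ge0$ supported in $r<1$ with $0<\int\varphi^2<\min(M_b,M_f)$. Put
$\phi=\delta^{-3/2}\varphi(x/\delta)$ and $n=\phi^2$ near the origin, and
place the remaining particles in a fixed shell outside $r=1$. Then
\[
 {\cal E}=-\frac1{2\delta^3}\int\varphi^4+O(\delta^{-2})\to-\infty
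 \qquad(\delta\to0).
\]
This is what one expects from the attractive higher-order boson interaction
induced by the fermions \cite{Chui}. The stable region
$\alpha<2^{-5/2}N_b/N_f$ of \cite{MSY} appears because the Gaussian ansatz
forces all the bosons to contract together. Only the border of meta-stability
remains to be determined.

We call $(\phi,n)$ an \emph{equilibrium state} if $\phi\ge0$,
$\phi\not\equiv0$, and the Euler-Lagrange equations hold for some chemical
potentials $\mu_b$, $\mu_f$:
\begin{equation}
 \eps^2\Delta\phi=H(r,b)\,\phi,\qquad n=\nu(s),\qquad s=\mu_f-r^2+b .
 \label{EL}
\end{equation}
Here $\nu(s)=(2s/3)_+^{3/2}$ and
\begin{equation}
 H(r,b)=\beta r^2-\mu_b+b-\nu(s)=wr^2-\sigma-q(s),
 \label{H}
\end{equation}
with
\[
 \sigma=\mu_b+\mu_f-\tfrac12,\qquad q(s)=\tfrac12-s+\nu(s).
\]
The function $q\ge0$ is convex, and $q(\frac32-u)=u^2/6+O(u^3)$. Its zero
corresponds to $n=1$, or equivalently to
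\[
 b=b_c(r)\equiv B+r^2,\qquad B\equiv\tfrac32-\mu_f .
\]
An equilibrium state is \emph{meta-stable} if it is a strict local minimum of
${\cal E}$ at fixed $M_b$, $M_f$, up to a constant phase. Complex and
non-spherical perturbations are allowed.

In the TF approximation one solves $H=0$ on the branch $n\le1$. This is
possible at the center only for $\sigma\le0$, which is the local criterion
\cite{Molmer,Rothel}. For $z\ge0$, let $f(z)$ be the value of $\nu$ at the
root $s\le\frac32$ of $q(s)=z$. Explicitly,
\begin{equation}
 f(z)=k^3,\qquad z=(1-k)^2(k+\tfrac12),\qquad 0\le k\le1,
 \label{f}
\end{equation}
and $f=0$ for $z\ge\frac12$. We set $f=1$ for $z<0$, so that small positive
$\sigma$ is included. The TF profiles are
\begin{equation}
 b_0=\big[\mu_b-\beta r^2+f(wr^2-\sigma)\big]_+,\qquad
 n_0=\begin{cases}f(wr^2-\sigma)&(r<R)\\ \nu(\mu_f-r^2)&(r\ge R),\end{cases}
 \label{TF}
\end{equation}
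where $R$ is the radius of the support of $b_0$. Their integrals are denoted
by ${\cal M}_b$ and ${\cal M}_f$.

For $R>0$ and $\sigma<wR^2$ the profiles are continuous, and
$|f'(z)|=k/(1-k)\le Cz^{-1/2}$ has an integrable singularity. Hence
${\cal M}_b$ and ${\cal M}_f$ are $C^1$ functions of $(\mu_b,\sigma)$, with
\[
 d{\cal M}_b=v\,d\mu_b+I\,d\sigma,\qquad
 d{\cal M}_f=(I+K)\,d\sigma-K\,d\mu_b,
\]
where
\[
 v=\frac{4\pi}3R^3,\qquad I=\int_{r<R}|f'(wr^2-\sigma)|\,d^3x,\qquad
 K=\int_{r>R}\nu'(\mu_f-r^2)\,d^3x .
\]
At fixed $\sigma$, ${\cal M}_b$ increases from $0$ to $\infty$ with $\mu_b$.
We can therefore eliminate $\mu_b$ and write
${\cal M}_f=Q({\cal M}_b,\sigma)$, for all $\sigma\le0$ and for small
$\sigma>0$. The function $Q$ is $C^1$, and
\begin{equation}
 \partial_\sigma Q=I+K+IK/v\ge0 .
 \label{dQ}
\end{equation}
The TF border and the slope at the border are
\[
 M_c=Q(M_b,0),\qquad \chi=\partial_\sigma Q(M_b,0)>0 .
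\]

To describe the true border, we define two critical numbers at given $\eps$,
$\beta$ and $M_b$. Let $M_f^{\rm ms}$ be the supremum of those $m$ for which
a meta-stable state exists at every $M_f\in(0,m]$. Let $M_f^{\rm eq}$ be the
supremum of the $M_f$ for which any equilibrium state exists. Clearly
$M_f^{\rm ms}\le M_f^{\rm eq}$. Our main result is the following.

\emph{As $\eps\to0$, uniformly for $\beta$ and $M_b$ in compact subsets of
$(0,\infty)$, both $M_f^{\rm ms}$ and $M_f^{\rm eq}$ are given by}
\begin{equation}
 M_f^{\rm cr}=M_c+t_*\,\chi\,\lambda+o(\eps^{4/3}),\qquad
 \lambda=\Big(\frac{3w^2\eps^4}{2B^2}\Big)^{1/3}.
 \label{main}
\end{equation}
\emph{Here $B$ is taken on the TF border, where it equals the central boson
density $b_0(0)$. The constant $t_*$ is independent of all parameters:}
\begin{equation}
 t_*=\inf_\rho W[\rho],\qquad
 W[\rho]=\int d^3y\Big[\frac{(\Delta\rho)^2}{4\rho}+|y|^2\rho\Big],
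 \label{tstar}
\end{equation}
\emph{where $\rho>0$, $\int\rho=1$ and $\Delta\rho\in L^1_{\rm loc}$. It
satisfies $4.1\le t_*<4.36$.}

By eq.~(\ref{eps}), the relative shift of the border is proportional to
$N^{-4/9}$. The origin of this exponent can be seen by substituting
\begin{equation}
 b=b_c-\sqrt{6w}\,\ell\,U(y),\qquad y=x/\ell,\qquad
 \ell=\sqrt{\lambda/w},\qquad \sigma=t\lambda
 \label{inner}
\end{equation}
into eq.~(\ref{EL}). Formally, the leading order is
\begin{equation}
 \Delta U=U^2-|y|^2+t .
 \label{core}
\end{equation}
Related equations describe corner layers in problems with an exchange of
stabilities \cite{Karali}. Without the Laplacian, eq.~(\ref{core}) requires
$t\le0$. The Laplacian moves this limit to $t_*$, as is made precise in
appendix \ref{appA}.

This formal argument leaves two difficulties. First, a state with a dense
central peak might survive beyond the border. In appendix \ref{appB} we show
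that every equilibrium state, for every $\eps$, obeys the universal bound
\begin{equation}
 b(r)\,\big[n(r)^{1/3}-1\big]\le\frac{16\pi^2\eps^2}{r^2},
 \label{univ}
\end{equation}
so that such peaks hold very few particles. Second, the surface layer of the
condensate has both width and density of order $\eps^{2/3}$ \cite{Dalfovo}.
It could therefore change the particle numbers at the very order
$\eps^{4/3}$ of eq.~(\ref{main}). In appendix \ref{appC} we show that this
contribution cancels: the states concerned satisfy
\begin{equation}
 |M_b-{\cal M}_b|+|M_f-{\cal M}_f|\le C\eps^{3/2}|\ln\eps| ,
 \label{mass}
\end{equation}
where the TF numbers are taken at the same chemical potentials. The upper
bound for $M_f^{\rm eq}$ and the lower bound for $M_f^{\rm ms}$ are then
proved in appendices \ref{appD} and \ref{appE}.

All the coefficients in eq.~(\ref{main}) reduce to elementary integrals. We
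use $R>0$ as the parameter along the border, and put $k_R=f(wR^2)^{1/3}$ and
\[
 J_p=3\int_{k_R}^1dk\,k^2(1-k)^p(k+\tfrac12)^{p/2}.
\]
Integrating eq.~(\ref{TF}) at $\sigma=0$, we obtain
\begin{gather}
 B=1+\beta R^2-k_R^3,\qquad I=\frac{2\pi J_1}{w^{3/2}},\qquad
 M_b=\frac{4\pi J_3}{3w^{3/2}}+\frac{8\pi}{15}\beta R^5,\nonumber\\
 M_c=\frac{4\pi J_3}{3w^{3/2}}+vk_R^3
     +\int_{r>R}\nu(\tfrac32-B-r^2)\,d^3x .
 \label{param}
\end{gather}
For $wR^2\ge\frac12$ the condensate encloses the fermions, and $M_c$ no longer
depends on $M_b$, as was observed numerically in \cite{Rothel}. In this case
$k_R=K=0$ and
\[
 J_1=\frac{27\sqrt3-8}{105\sqrt2},\qquad
 J_3=\frac{243\sqrt3-100}{5005\sqrt2},
\]
so that
\begin{equation}
 N_f^{\rm cr}=\frac{64(243\sqrt3-100)}{45045\sqrt3\,\pi}\,
 \frac{N_0}{w^{3/2}}
 \Big[1+\frac{3J_1}{2J_3}\,t_*\lambda+o(N_0^{-4/9})\Big].
 \label{plateau}
\end{equation}
The prefactor is $0.0838$, and $3J_1/2J_3=8.64$. As an example, take equal
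masses and frequencies, $\alpha=2$ and $wR^2=\frac12$. The correction term is
then about $1.2\%$ for $N_f=10^6$, and about $9\%$ for $N_f=10^4$.

Finally, we compare with the M{\o}lmer scaling law. For equal masses and
frequencies, put $\xi=(\hbar/m\omega)^{1/2}$ and
$(\tilde g,\tilde h)=2(g,h)/(\hbar\omega\xi^3)$ as in \cite{MSY}. Then
$N_0=(4\pi^2\tilde g/\tilde h^2)^6/48$, and the leading term of
eq.~(\ref{plateau}) reads
\begin{equation}
 \frac{\tilde h^2}{\tilde g}=13.70\,(1+\alpha)^{-1/4}N_f^{-1/6}.
\end{equation}
The coefficient may be compared with the estimate $12.0$ of \cite{MSY} and
with M{\o}lmer's numerical value $13.8$ quoted there. When the fermions extend
beyond the condensate, the coefficient depends on $N_b/N_f$ through
eq.~(\ref{param}).

In summary, the phase diagram of the functional (\ref{Ephys}) has only a
meta-stable and an unstable region for large particle numbers. Their border is
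given by the local criterion at leading order, and the boson kinetic energy
enlarges the meta-stable region by the $N^{-4/9}$ law (\ref{main}). The result
concerns nodeless condensates in spherical traps. It does not include a
fermion gradient energy, which we expect to modify the coefficient, or
corrections beyond the mean field \cite{Albus}. Deformed traps and the
life-time of the meta-stable states are not treated here.

\appendix

\section{Universal Constant}
\label{appA}

In this appendix we show that
\begin{equation}
 t_*=\sup_{U\in C_c^\infty({\mathbb R}^3)}\ \inf_y G[U](y),\qquad
 G[U]=\Delta U-U^2+|y|^2 .
 \label{dual}
\end{equation}
We also show that the infimum (\ref{tstar}) is unchanged if $\rho$ is required
to be \emph{regular}, meaning smooth with
$|\nabla\rho|+|\Delta\rho|\le C_\rho\,\rho$.

Let $t_0$ be the right-hand side of eq.~(\ref{dual}). Completing the square
gives
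\begin{equation}
 \inf G[U]\le\int\rho\,G[U]=\int(U\Delta\rho-\rho U^2+|y|^2\rho)\le W[\rho],
 \label{weak}
\end{equation}
so that $t_0\le t_*$.

For the converse we use the standard minimax argument. Fix $\eta>0$ and
$U_1,\dots,U_j\in C_c^\infty$. Some probability measure $P$ satisfies
$\int G[U_i]\,dP\le t_0+\eta$ for all $i$. Otherwise, separation of convex
sets in ${\mathbb R}^j$ would give weights $\theta_i\ge0$, $\sum\theta_i=1$,
with $\sum\theta_iG[U_i]\ge t_0+\eta$ everywhere. By concavity of $G$ we would
have $G[\sum\theta_iU_i]\ge t_0+\eta$, against the definition of $t_0$. Each
set $\{P:\int G[U]\,dP\le t_0+\eta\}$ is weakly closed, and the one with $U=0$
is compact. Hence a single $P$ serves for all $U\in C_c^\infty$. By
truncation, it also serves for all Schwartz functions.

Let $j_\eta\propto\exp(-\sqrt{1+|y|^2/\eta^2})$ have unit integral. The
density $\rho=j_\eta*P$ is regular. Since $j_\eta*U^2\ge(j_\eta*U)^2$,
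\[
 \int\rho\,G[U]\le\int G[j_\eta*U]\,dP+C\eta^2\le t_0+\eta+C\eta^2 .
\]
Letting $U$ approach $\Delta\rho/2\rho$ in $L^2(\rho)$, we obtain
$W[\rho]\le t_0+\eta+C\eta^2$. This proves both assertions.

For the upper bound we take $\rho\propto\exp[-(|y|/a)^{5/3}]$, which gives
\[
 W=\frac{25\,\Gamma(7/5)}{9\,\Gamma(9/5)\,a^4}+\frac{2a^2}{\Gamma(9/5)},\qquad
 \min_aW=\frac32\Big[\frac{200\,\Gamma(7/5)}{9\,\Gamma(9/5)^3}\Big]^{1/3}<4.36 .
\]
For the lower bound we take $U=3.8-6z$ with $z=4/(4+|y|^2)$. Then
$\Delta U=12z^3-3z^2$, and
\[
 z\,(G[U]-4.1)=12\Big(z^2-\frac{13}8z+\frac{23}{40}\Big)^2
   +\frac{45z^2-46z+13}{400}>0 .
\]
This $U$ is bounded with bounded derivatives, so eq.~(\ref{weak}) holds for
every regular $\rho$ with $W[\rho]<\infty$. Thus $t_*\ge4.1$.

\section{Bounds for Arbitrary Equilibrium States}
\label{appB}

From here on, $c$ and $C$ are positive constants independent of $\eps$ and of
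the state, and uniform for $\beta$, $M_b$ in compact sets. The symbol $H$
alone means $H(r,b(r))$. We write $H_r=2r[\beta+\nu'(s)]$ and
$H_b=1-\nu'(s)=1-n^{1/3}$ for the partial derivatives. The nonlinearity in
eq.~(\ref{EL}) grows like $\phi^4$ and is subcritical. By standard elliptic
estimates, $\phi$ is positive and $C^3$, and it decays exponentially together
with its gradient.

Every equilibrium state is spherical, with $\phi'<0$ for $r>0$. This follows
from the method of moving planes \cite{GNN}. For $\gamma>0$, reflect $x$ in
the plane $x_1=\gamma$, and put $u=\phi(x^\gamma)-\phi(x)$ on $x_1>\gamma$.
Since $H_r>0$, we have $\eps^2\Delta u<a(x)u$, where $a$ is a difference
quotient of $\phi\mapsto\phi H(r,\phi^2)$. It is locally bounded, and positive
outside a ball independent of $\gamma$. A negative minimum of $u$ can occur
only in this ball, so $u\ge0$ for large $\gamma$. The strict inequality
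excludes $u\equiv0$. The strong maximum principle and the Hopf lemma then allow
$\gamma$ to be lowered to $0$, and the direction $x_1$ is arbitrary. It follows
that $s$ and $n$ also decrease with $r$.

We use three comparison results.

(a) If $\psi>0$ and $\eps^2\Delta\psi\le A\psi$ in a ball of radius $d$, with
$A$ constant, then $A\ge-\pi^2\eps^2/d^2$. This is seen by testing with the
lowest Dirichlet eigenfunction.

(b) If $\eps^2\Delta\phi\ge\kappa\phi^3$ in a ball of radius $d$, with
$\kappa>0$, then $\kappa\phi^2\le8\eps^2/d^2$ at its center $x_0$. This is the
Keller-Osserman bound \cite{KO}, obtained from the supersolution
$\sqrt{8/\kappa}\,\eps d/(d^2-|x-x_0|^2)$.

(c) If $H\ge1$ for $r\ge r_1$, then
$r\phi(r)\le r_1\phi(r_1)e^{-(r-r_1)/\eps}$ there. In particular,
$\int_{r>r_1}b\le2\pi\eps r_1^2b(r_1)$.

To prove eq.~(\ref{univ}), take $r_2$ with $\kappa\equiv n(r_2)^{1/3}-1>0$;
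otherwise there is nothing to show. On $r\le r_2$ we have $s>\frac32$, so both
$H=wr^2-\sigma-q(s)$ and $2bH_b=-2b(n^{1/3}-1)$ increase with $r$. The function
$\psi=-\partial_1\phi$ is positive for $x_1>0$, where
\[
 \eps^2\Delta\psi=(H+2bH_b)\psi-\phi H_r\,x_1/r\le(H+2bH_b)\psi .
\]
A half ball of radius $r$ contains a ball of radius $r/2$, so (a) gives
\[
 H\ge2b(n^{1/3}-1)-4\pi^2\eps^2/r^2\qquad(r\le r_2).
\]
Suppose that $\kappa b(r_2)>16\pi^2\eps^2/r_2^2$. Then $H\ge\kappa b$ on
$r_2/2\le r\le r_2$. Applying (b) with $d=r_2/4$, we obtain
$\kappa b(r_2)\le\kappa b(3r_2/4)\le128\,\eps^2/r_2^2$. This is a
contradiction, since $128<16\pi^2$.

Now fix $M_b$, assume $M_f\ge M_c$, and let $\eps$ be small. We show that
\begin{equation}
 \begin{gathered}
 |\mu_b|+|\mu_f|\le C,\qquad B\ge c,\qquad \sigma\le C\eps,\\
 b+n\le C(1+\eps^2/r^2),\qquad n\le1\ \ \text{for }r\ge C\sqrt\eps ,
 \end{gathered}
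 \label{P}
\end{equation}
and that $b\ge c$ on a fixed ball $r\le r_0$.

Since $\phi>0$, the operator $-\eps^2\Delta+H$ is nonnegative. From
$H\le wr^2-\sigma$ we get $\sigma\le3\sqrt w\,\eps$. From
$H\le\beta r^2-\mu_b+b$ and a fixed test function, we get $\mu_b\le C$.

Suppose that $\mu_f\ge12$, and put $r_1=\sqrt{\mu_f/2}$. For $r\le r_1$ we have
$n^{1/3}-1\ge cr_1$, hence $b\le C\eps^2/(r_1r^2)$ by eq.~(\ref{univ}). By
monotonicity, $\int_{r<2r_1}b\le C\eps^2$. For $r\ge2r_1$ we have $n=0$ and
$H\ge-\mu_b=\mu_f-\frac12-\sigma\ge1$. Then (c) gives $M_b\le C\eps^2$, which
is impossible. Thus $\mu_f<12$.

Where $n\ge125$, we have $b\ge\frac32n^{2/3}-12\ge n^{2/3}$, and
eq.~(\ref{univ}) gives $b+n\le C\eps^2/r^2$. This proves the bound on $n$ in
eq.~(\ref{P}). It also proves the bound on $b(r)$ if $n(r/2)\ge125$. If
$n(r/2)<125$, then $H\ge b-C$ on $[r/2,r]$. Either $b(r)\le2C$, or $H\ge b/2$ on
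this interval and (b) gives $b(r)\le C\eps^2/r^2$.

In particular, $b,n\le C_1$ for $r\ge\eps$, and
$\int_{r<\eps}(b+n)\le C\eps^3$. If $\mu_f\le-C_1$, then $n=0$ for $r\ge\eps$
and $M_f\le C\eps^3$. If $\mu_b\le-C_1-1$, then $H\ge1$ for $r\ge\eps$ and
$M_b\le C\eps^3$ by (c). Both are impossible, so the chemical potentials are
bounded.

By (c), $b$ is exponentially small outside a fixed ball. A sufficiently small
fixed ball $r\le r_0$ holds less than $M_b/4$. Monotonicity therefore gives
$b\ge c$ for $r\le r_0$. Using eq.~(\ref{univ}) at $r=\sqrt\eps$, we find
$s(\sqrt\eps)\le\frac32+C\eps$. The function $s+r^2=\mu_f+b$ is decreasing, so
\[
 s+r^2=\mu_f+b\le\tfrac32+C\eps\qquad(r\ge\sqrt\eps).
\]
This gives $n\le1$ for $r\ge C\sqrt\eps$. Taking $r=r_0$ gives $B\ge c$, and
eq.~(\ref{P}) is proved.

\section{Particle Numbers}
\label{appC}

In this appendix we prove eq.~(\ref{mass}) for any positive solution of
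eq.~(\ref{EL}) that satisfies eq.~(\ref{P}). Choose $d=C\sqrt\eps$ such that
$n\le1$ and $wr^2-\sigma\ge wr^2/2$ for $r\ge d$. Choose a fixed $R_\infty$
beyond which $n=n_0=b_0=0$ and, by (c), $b$ is exponentially small. The ball
$r<4d$ contributes $O(\eps^{3/2})$ to each particle number, so we work in
$r\ge d$.

Put $\delta b=b-b_0$, $\delta n=n-n_0$ and $s_0=\mu_f-r^2+b_0$, so that
$n_0=\nu(s_0)$. Where $b_0>0$ we have $q(s_0)=wr^2-\sigma$, and elsewhere
$\frac32-s_0=b_c\ge c$. On bounded subsets of $s\le\frac32$, $q(s)$ is
comparable to $(\frac32-s)^2$ and $|q'(s)|$ to $\frac32-s$. Hence
\[
 \tfrac32-s_0\ge cr,\qquad |s_0'|+|b_0'|\le C\qquad(d\le r\le R_\infty).
\]
We introduce
\[
 F(r,b)=\int_0^bH(r,u)\,du,\qquad D=F(r,b)-F(r,b_0),\qquad
 A=H\,\delta b,\qquad T=\eps^2\phi'^2 .
\]
Both $b$ and $b_0$ lie in $[0,b_c]$. On this interval $H(r,\cdot)$ is concave
with $0\le H_b\le1$. Moreover $H(r,b_0)=0$ if $b_0>0$, and $H(r,0)\ge0$ if
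$b_0=0$. By concavity, the secant slope of $H$ between $b_0$ and $b$ is at
least that between $b_0$ and $b_c$, which is $q(s_0)/(\frac32-s_0)$. Therefore
\begin{equation}
 0\le D\le A,\qquad A\ge cr\,\delta b^2\ \ (r\le R_\infty),\qquad
 H^2\le A\ \ (r<R).
 \label{coer}
\end{equation}

We first estimate $A$ and $T$, using a multiplier of the Brezis-Oswald type
\cite{BO}. With $p=-\phi'/\phi$, eq.~(\ref{EL}) reads
$H=\eps^2(p^2-p'-2p/r)$. Let $\tilde b=b_0^2/(b_0+\eps)$ and
$\omega=r\zeta^2$, where $\zeta$ rises linearly from $0$ at $r=d$ to $1$ at
$r=2d$. Integration by parts, with $b'=-2pb$, gives
\[
 \int dr\,\omega H(b-\tilde b)=\eps^2\int dr\Big[-\omega p^2(b+\tilde b)
  +p(b-\tilde b)\Big(\omega'-\frac{2\omega}r\Big)-\omega p\tilde b'\Big].
\]
We have $(\omega'-2\omega/r)^2/\omega\le C/r$ and
$\tilde b'^2/\tilde b\le4b_0'^2/(b_0+\eps)$. Since $b_0$ is monotone with
bounded derivative, Young's inequality gives
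\[
 \int dr\,\omega\big[H(b-\tilde b)+\tfrac12T\big]
 \le C\eps^2\int_d^\infty dr\Big[\frac{b+\tilde b}r
   +\frac{|b_0'|}{b_0+\eps}\Big]\le C\eps^2|\ln\eps| .
\]
The difference $b_0-\tilde b$ lies in $[0,\eps]$ and vanishes for $r>R$. By
eq.~(\ref{coer}), $|H|(b_0-\tilde b)\le(A+\eps^2)/2$ for $r<R$. Thus
\begin{equation}
 \int_{2d}^\infty dr\,r(D+T)+\int_{2d}^{R_\infty}dr\,r^2\delta b^2
 \le C\eps^2|\ln\eps| .
 \label{energy}
\end{equation}

The cancellation in the surface layer comes from the local balance of forces.
We have
\[
 T'=Hb'-\frac{4T}r,\qquad
 \partial_rF(r,b)=2r[\beta b+\nu(s)-\nu(\mu_f-r^2)].
\]
Since $H(r,b_0)b_0'=0$ almost everywhere, these give the exact identity
\begin{equation}
 2r(\beta\,\delta b+\delta n)=(D-T)'-\frac{4T}r .
 \label{force}
\end{equation}
Let $\zeta_1$ rise linearly from $0$ at $2d$ to $1$ at $4d$, and let $\tau(r)$
satisfy $|\tau|\le C$ and $|\tau'|\le C\eps^{-1/2}$. The function
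$Y=r\zeta_1\tau/2$ obeys $|Y'|+|Y|/r\le Cr\eps^{-1/2}$. Multiplying
eq.~(\ref{force}) by $Y$, integrating by parts and using eq.~(\ref{energy}), we
obtain
\begin{equation}
 \Big|\int dr\,r^2\zeta_1\tau\,(\beta\,\delta b+\delta n)\Big|
 \le C\eps^{3/2}|\ln\eps| .
 \label{moment}
\end{equation}

To separate the two species, put $k_\eps=[\nu'(s_0)^2+\eps]^{1/2}$. Since
$\nu'(s_0)^2=\frac23(s_0)_+$ is Lipschitz, $|k_\eps'|\le C\eps^{-1/2}$. Since
$\nu'$ is H\"older continuous with exponent $\frac12$,
\[
 \delta n=k_\eps\,\delta b+e,\qquad
 |e|\le\sqrt\eps\,|\delta b|+C|\delta b|^{3/2}.
\]
Equation (\ref{energy}) and H\"older's inequality give
$\int_{2d}^\infty dr\,r^2|e|\le C\eps^{3/2}|\ln\eps|$. The choice
$\tau=1/(\beta+k_\eps)$ in eq.~(\ref{moment}) now proves eq.~(\ref{mass}) for
the bosons. The choice $\tau=1$ then proves it for the fermions.

\section{Absence of Equilibrium States above the Border}
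\label{appD}

Consider an equilibrium state with $M_f\ge M_c$, and define $\lambda$ and
$\ell$ by eqs.~(\ref{main}) and (\ref{inner}) with its own value of $B$. By
eq.~(\ref{P}), $\eps^2$ is comparable to $\ell^3$. We first show that, for any
fixed regular $\rho$,
\begin{equation}
 \sigma\le\lambda W[\rho]+O(\ell^3).
 \label{sigma}
\end{equation}

Put $u=b_c-b=\frac32-s$ and $z=-\ln(b/b_c)$. Since
$\Delta\ln\phi\le\Delta\phi/\phi$ and $\Delta\ln b_c>0$, eq.~(\ref{EL}) implies
\[
 \sigma+q(s)\le wr^2+\frac{\eps^2}2\Delta z .
\]
We multiply this by $\zeta\rho_\ell$ and integrate. Here
$\rho_\ell(x)=\ell^{-3}\rho(x/\ell)$, and $\zeta$ is a fixed smooth cutoff with
$0\le\zeta\le1$, equal to $1$ for $r\le r_0/2$ and to $0$ for $r\ge r_0$. The
second moment of $\rho$ gives $\int_{r>r_0/2}\rho_\ell=O(\ell^2)$. The function
$z$ is bounded where $\nabla\zeta\ne0$, so the terms with derivatives of
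$\zeta$ are $O(\eps^2\ell)$. Hence
\begin{equation}
 \sigma\,[1-O(\ell^2)]\le\lambda\int|y|^2\rho
  +\int\zeta\rho_\ell\,[\theta z-q(s)]+O(\ell^4),
 \label{test}
\end{equation}
where $\theta=\eps^2\Delta\rho_\ell/2\rho_\ell=O(\ell)$.

On $r\le r_0$ we have $b\ge c$, so $|z|\le C|u|$. Also $q\ge c\min(u^2,|u|)$.
Thus $\theta z-q$ can be positive only for $|u|\le C|\theta|$, and
\[
 \theta z-q\le\max_u\Big[\frac{\theta u}{b_c}-\frac{u^2}6\Big]+O(\ell^3)
 \le\frac{3\theta^2}{2B^2}+O(\ell^3).
\]
Since $3\eps^4/(8B^2\ell^4)=\lambda/4$, eq.~(\ref{test}) gives
eq.~(\ref{sigma}).

By eq.~(\ref{mass}), ${\cal M}_b=M_b+o(\eps^{4/3})$ and
$M_f=Q({\cal M}_b,\sigma)+o(\eps^{4/3})$. If $\sigma\le0$, eq.~(\ref{dQ}) gives
$M_f\le M_c+o(\eps^{4/3})$. If $\sigma>0$, then $\sigma=O(\eps^{4/3})$ by
eq.~(\ref{sigma}), and $B$ tends to its value on the TF border. Since $Q$ is
$C^1$,
\[
 M_f\le M_c+W[\rho]\,\chi\lambda+o(\eps^{4/3}).
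\]
By appendix \ref{appA}, $W[\rho]$ can be chosen arbitrarily close to $t_*$.
This proves the upper bound for $M_f^{\rm eq}$ in eq.~(\ref{main}).

\section{Meta-stable States below the Border}
\label{appE}

Fix $0<t<t'<t_*$. By eq.~(\ref{dual}), there is $U\in C_c^\infty$ with
$G[U]\ge t'$. Let $\lambda_0$ be the value of $\lambda$ on the TF border. We
label the chemical potentials by $m={\cal M}_b$ and $\sigma$, and consider the
rectangle
\[
 {\cal R}:\qquad |m-M_b|\le\eps^{7/5},\qquad -1\le\sigma\le t\lambda_0 .
\]
From $(\mu_b-\beta r^2)_+\le b_0\le[b_0(0)-\beta r^2]_+$, the chemical
potentials are bounded on ${\cal R}$, and $b_0(0)\ge c$. Also
$B=1+\mu_b-\sigma\ge b_0(0)-\sigma\ge c$.

We have $H(0,0)=-\sigma-q(\mu_f)\le-c$ on ${\cal R}$. For $\sigma\ge0$ this
follows from $\mu_f=\frac32-B$. For $\sigma<0$ we have
$-\sigma=q(\mu_f+b_0(0))$ with $\mu_f+b_0(0)\le\frac32$, and convexity gives
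$H(0,0)\le-q(\frac32-b_0(0))$. By continuity, $H(r,b)\le-c$ for $r,b\le c_1$,
with some fixed $c_1>0$.

We first construct solutions. At each point of ${\cal R}$, define $\lambda$ and
$\ell$ with the local value of $B$, and put
\[
 \bar\phi^2=\bar b=b_c-\sqrt{6w}\,\ell\,U(x/\ell).
\]
Using $\Delta\bar\phi/\bar\phi\le\Delta\bar b/2\bar b$ and the expansion of
$q$, we obtain on all of ${\mathbb R}^3$
\begin{equation}
 H(r,\bar b)-\eps^2\frac{\Delta\bar\phi}{\bar\phi}
 \ge\lambda\,G[U]-\sigma-C\ell^3>0 .
 \label{super}
\end{equation}
The last step uses $\lambda=\lambda_0[1+o(1)]$ where $\sigma\ge0$. Thus
$\bar\phi$ is a strict supersolution.

Let $X$ be the space of real $\phi\in H^1$ with $r\phi\in L^2$. It is compactly
embedded in $L^p$ for $2\le p<6$. On the set $0\le\phi\le\bar\phi$, the density
$\nu(s)$ is bounded, and the functional
\[
 {\cal J}[\phi]=\int\big[\eps^2|\nabla\phi|^2+F(r,\phi^2)\big]
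\]
is coercive and has a minimizer. The minimizer solves eq.~(\ref{EL}), because
$0$ and $\bar\phi$ are ordered sub- and supersolutions \cite{Struwe}. It is
nonzero, because a small fixed bump in $r<c_1$ has ${\cal J}<0$ for small
$\eps$.

Now let $\phi$ be any solution with $0<\phi\le\bar\phi$. It is spherical and
decreasing by appendix \ref{appB}. It satisfies eq.~(\ref{P}), since
$b\le\bar b(0)$ and $s\le\frac32$ for $r\ge C\ell$. Hence eq.~(\ref{mass})
holds. By (a) we have $b(0)\ge c_1$, and by eq.~(\ref{super}) we have
$\phi<\bar\phi$ everywhere.

We show that $\phi$ is meta-stable. The Hessian of ${\cal J}$ is $2{\cal L}$,
with
\[
 {\cal L}=-\eps^2\Delta+H+2bH_b .
\]
The argument adapts the one for minimal solutions with convex nonlinearities
\cite{CR}; here convexity is available only near $b=b_c$, in the variable
$\ln b$. Put $\psi=\ln(\bar\phi/\phi)>0$. From eqs.~(\ref{EL}) and
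(\ref{super}),
\begin{equation}
 \phi^{-1}{\cal L}(\phi\psi)
 =-\frac{\eps^2}b\nabla\cdot(b\nabla\psi)+2bH_b\psi
 >H(r,b)+2bH_b\psi-H(r,be^{2\psi}).
 \label{stab}
\end{equation}
Fix a small $\kappa>0$. The set $\psi\le2\kappa$ lies in $r\le R_\infty$. On
this set, every density $\hat b$ between $b$ and $\bar b$ satisfies
$\hat b\ge c$ and $|\hat s-\frac32|\le C(\kappa+\ell)$, where
$\hat s=\mu_f-r^2+\hat b$. Since $\nu'(\frac32)=1$ and
$\nu''(\frac32)=\frac13$,
\[
 \frac{\partial^2H}{\partial(\ln\hat b)^2}
 =\hat b\,[1-\nu'(\hat s)-\hat b\,\nu''(\hat s)]<0 .
\]
The right-hand side of eq.~(\ref{stab}) is therefore nonnegative on this set.
On the set $\psi\ge\kappa/2$ we have $b\le e^{-\kappa}\bar b<b_c$ for small
$\eps$, and so ${\cal L}\phi=2bH_b\phi>0$.

Thus $\phi\min(\psi,\kappa)\in X$ is a positive strict weak supersolution for
${\cal L}$. Testing with the positive ground state of ${\cal L}$ shows that its
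lowest eigenvalue is positive. Since ${\cal L}\ge-\eps^2\Delta+\beta r^2-C$, it
is coercive on $X$. The functional ${\cal J}$ is $C^2$ on $X$, so $\phi$ is a
strict local minimum of ${\cal J}$. For any complex $\varphi$ and any $n\ge0$,
minimization over $n$ gives
\[
 {\cal E}[\varphi,n]-\mu_b\int|\varphi|^2-\mu_f\int n
 \ge{\cal J}[\,|\varphi|\,]+{\rm const}.
\]
Equality requires $n=\nu(\mu_f-r^2+|\varphi|^2)$ and
$|\nabla\varphi|=|\nabla|\varphi||$. Hence $(\phi,\nu(s))$ is a strict local
minimum of ${\cal E}$ at its own particle numbers, up to a constant phase.

It remains to attain the prescribed particle numbers. At fixed $\eps$, let
${\cal S}$ be the set of triples $(m,\sigma,\phi)$ with $(m,\sigma)\in{\cal R}$
and $\phi$ a solution with $0<\phi\le\bar\phi$. We give $\phi$ the norm
$\|\phi\|_{H^2}+\|r^2\phi\|_{L^2}$, which controls the supremum norm. The set
${\cal S}$ is compact, by the uniform decay, elliptic estimates and
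$b(0)\ge c_1$.

Since ${\cal L}$ is invertible, the implicit function theorem represents the
solutions near each point of ${\cal S}$ as a continuous graph over ${\cal R}$.
These solutions stay below $\bar\phi$, because $\inf(\bar\phi-\phi)>0$. They
stay positive, because the second eigenvalue of $-\eps^2\Delta+H$ stays
positive, so that $\phi$ remains its ground state. Therefore
${\cal S}\to{\cal R}$ is a covering map. A rectangle is simply connected, so
there is a continuous family of meta-stable states over ${\cal R}$. We denote
its particle numbers by $\hat M_b(m,\sigma)$ and $\hat M_f(m,\sigma)$.

On the sides $m=M_b\pm\eps^{7/5}$, the difference $\hat M_b-M_b$ has the sign
$\pm$, by eq.~(\ref{mass}). On the side $\sigma=t\lambda_0$, eq.~(\ref{mass})
gives
\[
 \hat M_f=M_c+t\chi\lambda_0+o(\eps^{4/3}).
\]
On the side $\sigma=-1$, we use $\Delta\phi(0)\le0$, which gives
$q(s(0))\ge1$. Since $s(0)\le\frac32+C\ell$ and $q\le\frac12$ on
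$[0,\frac32+C\ell]$, it follows that $s(0)<0$ and $\hat M_f=0$.

Fix $t''<t$, and let $0<M_f\le M_c+t''\chi\lambda_0$. For small $\eps$, the two
continuous functions $\hat M_b-M_b$ and $\hat M_f-M_f$ have opposite signs on
the respective pairs of opposite sides of ${\cal R}$. By the
Poincar\'e-Miranda theorem \cite{Miranda}, they have a common zero. This is a
meta-stable state with the prescribed numbers. Since $t''$ can be taken
arbitrarily close to $t_*$, the lower bound for $M_f^{\rm ms}$ follows.
Together with appendix \ref{appD}, this proves eq.~(\ref{main}).

\begin{thebibliography}{99}
\bibitem{Exp} G. Modugno {\it et al.}, Science {\bf 297}, 2240 (2002);
 C. Ospelkaus {\it et al.}, Phys. Rev. Lett. {\bf 96}, 020401 (2006).
\bibitem{Molmer} K. M{\o}lmer, Phys. Rev. Lett. {\bf 80}, 1804 (1998).
\bibitem{Viverit} L. Viverit, C. J. Pethick and H. Smith,
 Phys. Rev. A {\bf 61}, 053605 (2000).
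\bibitem{MSY} T. Miyakawa, T. Suzuki and H. Yabu, arXiv:cond-mat/0002048.
\bibitem{Roth} R. Roth and H. Feldmeier, Phys. Rev. A {\bf 65}, 021603 (2002);
 R. Roth, Phys. Rev. A {\bf 66}, 013614 (2002).
\bibitem{Capuzzi} P. Capuzzi, A. Minguzzi and M. P. Tosi,
 arXiv:cond-mat/0305571.
\bibitem{Karpiuk} T. Karpiuk, M. Brewczyk, M. Gajda and K. Rz\c{a}\.{z}ewski,
 arXiv:physics/0503221.
\bibitem{Rothel} S. R\"othel and A. Pelster, arXiv:cond-mat/0703220.
\bibitem{Cardenas} E. C\'ardenas, J. K. Miller, D. Mitrouskas and
 N. Pavlovi\'c, arXiv:2502.18678.
\bibitem{Chui} S. T. Chui and V. N. Ryzhov, arXiv:cond-mat/0211411.
\bibitem{Karali} G. Karali and C. Sourdis,
 Commun. Partial Differ. Equ. {\bf 37}, 1620 (2012).
\bibitem{Dalfovo} F. Dalfovo, L. Pitaevskii and S. Stringari,
 Phys. Rev. A {\bf 54}, 4213 (1996).
\bibitem{Albus} A. P. Albus, F. Illuminati and M. Wilkens,
 arXiv:cond-mat/0211060.
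\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg,
 Commun. Math. Phys. {\bf 68}, 209 (1979).
\bibitem{KO} J. B. Keller, Commun. Pure Appl. Math. {\bf 10}, 503 (1957);
 R. Osserman, Pacific J. Math. {\bf 7}, 1641 (1957).
\bibitem{BO} H. Brezis and L. Oswald, Nonlinear Anal. {\bf 10}, 55 (1986).
\bibitem{Struwe} M. Struwe, {\it Variational Methods}, 4th ed.
 (Springer, Berlin, 2008), proof of Theorem I.2.4.
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz,
 Arch. Ration. Mech. Anal. {\bf 58}, 207 (1975).
\bibitem{Miranda} C. Miranda, Boll. Unione Mat. Ital. (2) {\bf 3}, 5 (1940).
\end{thebibliography}

\end{document}
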